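\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\def\coc{c\text{-}occ}
\def\dens{\widetilde{\coc}}
\def\toexp{\xrightarrow{\,\mathrm{exp}\,}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\pat}{pat}

\title[Local limits for uniform $\rho$-avoiding permutations]{Local limits and exponential concentration for uniform $\rho$-avoiding permutations beyond $|\rho|=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

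\begin{document}

\begin{abstract}
We prove that uniform $\rho$-avoiding permutations have a deterministic quenched local limit when $\rho$ is a monotone pattern of any size, when $\rho$ is any pattern of size four other than $1324$ and $4231$, and for several further infinite families. As far as we know, these are all the patterns whose Stanley--Wilf limit has been computed. In every case the proportions of consecutive patterns deviate from their limits with exponentially small probability. For monotone patterns the limit is an inverse riffle shuffle, and the estimate is uniform in the size of the pattern. The proofs use injective encodings that lose only a subexponential factor, growth diagrams, and the quadratic method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article describes the neighborhood of a typical entry in a large uniform permutation that avoids one pattern of size greater than three.

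\subsection{Limits of pattern-avoiding permutations}
Borga \cite{Borga} introduced local convergence for permutations. He showed that random permutations $\bm\sigma^n$ converge in the quenched Benjamini--Schramm sense to a deterministic measure if and only if, for each pattern $\pi$, the proportion $\dens(\pi,\bm\sigma^n)$ of consecutive occurrences of $\pi$ converges in probability to a constant. He computed these constants for uniform $\rho$-avoiding permutations with $|\rho|=3$, and he proposed the longer monotone patterns as a next problem. The results closest to ours are the following.
\begin{itemize}
\item Borga \cite{BorgaCLT} proved central limit theorems for consecutive patterns in ten families encoded by generating trees. Those defined by a single pattern are $\Av(123)$ and $\Av(132)$.
\item Borga, Bouvel, F\'eray and Stufler \cite{BBFS} found the local limits of substitution-closed classes under a criticality condition, which $\Av(2413)$ does not satisfy. Square permutations and Baxter permutations are treated in \cite{BS,BM}.
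\item Hoffman, Rizzolo and Slivken \cite{HRS} proved that permutations avoiding a fixed monotone pattern have the traceless Dyson Brownian bridge as scaling limit. They encode a permutation by two words, and their picture suggests the form of the limit in Theorem \ref{thm:mono} for fixed $d$.
\item Hohmeier and Slivken \cite{HS} obtained permuton limits for patterns related to the monotone ones by the bijection of Backelin, West and Xin \cite{BWX}. Large deviations of the global shape are studied in \cite{MP,BDFKM}.
\end{itemize}
We know of no earlier local limit theorem for $\Av(\rho)$ with $|\rho|\ge4$.

\subsection{Overview of our results}
Write $I_a=12\dots a$ and $J_a=a\dots21$, let $\oplus$ be the direct sum, and put
\[\mathcal E=\{231,\,312,\,J_1,\,J_2,\,J_3,\dots\}.\]
Let $\mathcal R$ be the set of patterns obtained by reverse and complementation from $2413$ and from the patterns
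\[\alpha\oplus I_b\oplus\gamma,\qquad \alpha,\gamma\in\mathcal E,\quad b\ge0,\]
where, if $b=0$, at least one of $\alpha,\gamma$ is required to be decreasing. Random objects are written in \textbf{bold}.

\begin{thm}\label{thm:main}
Let $\rho\in\mathcal R$ and let $\bm\sigma^n$ be a uniform $\rho$-avoiding permutation of size $n$. For every pattern $\pi$ there is a number $P_\rho(\pi)$ with the following property. For every $\eps>0$ there are $C,c>0$ such that
\[\P\big(|\dens(\pi,\bm\sigma^n)-P_\rho(\pi)|>\eps\big)\le Ce^{-cn},\quad\text{for all}\quad n\ge1.\]
In particular, $\bm\sigma^n$ converges in the quenched Benjamini--Schramm sense to a deterministic measure.
\end{thm}

\begin{obs}
The set $\mathcal R$ contains all patterns of size three and all monotone patterns of size at least two. It also contains
\[1234,\ 1243,\ 2134,\ 2143,\ 1432,\ 3214,\ 1342,\ 1423,\ 2314,\ 3124,\ 2413\]
and their reverses, that is, all patterns of size four except $1324$ and $4231$. The speed $n$ in the exponent cannot be improved, since there are only exponentially many $\rho$-avoiding permutations.
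\end{obs}

For monotone patterns the limit is explicit, and the size of the pattern may depend on $n$ in any way.

\begin{thm}\label{thm:mono}
Let $\bm\sigma^{n,d}$ be a uniform $J_{d+1}$-avoiding permutation of size $n$. For a pattern $\pi$ of size $k$ we have
\begin{equation}\label{eq:riffle}
P_{J_{d+1}}(\pi)=\frac1{d^k}\binom{d+k-1-\coc(21,\pi^{-1})}{k}.
\end{equation}
Moreover, for every $\eps>0$ there are $C,c>0$, depending only on $\pi$ and $\eps$, such that
\[\P\big(|\dens(\pi,\bm\sigma^{n,d})-P_{J_{d+1}}(\pi)|>\eps\big)\le Ce^{-cn},\quad\text{for all}\quad n,d\ge1.\]
\end{thm}

The law \eqref{eq:riffle} is that of an inverse $d$-riffle shuffle \cite{BD}. For $d=2$ it is the formula of \cite{Borga} for $\Av(321)$. If $d\to\infty$ with $n$, at any rate, the local limit is that of an unrestricted uniform permutation.

Theorem \ref{thm:main} rests on three results.
\begin{itemize}
\item The local limit for $\alpha\oplus1\oplus\gamma$ is a biased shuffle of the local limits for $\alpha\oplus1$ and $1\oplus\gamma$ (Theorem \ref{thm:glue}).
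\item The classes $\Av(1342)$ and $\Av(3142)$ are encoded by one family of trees, whose fringe frequencies we compute exactly (Proposition \ref{prop:fringe}).
\item A strong form of local convergence passes from $1\oplus\gamma$ to $J_a\oplus\gamma$ (Theorem \ref{thm:bwx}).
\end{itemize}
The exponential rate is what allows these steps to be combined, because it survives any subexponential change of measure. We therefore need only the exponential growth rates of the classes. This matters for patterns such as $12453\in\mathcal R$, whose finer asymptotics are conjectural \cite{Ulf}.

\subsection{Open problems}
\begin{itemize}
\item Does Theorem \ref{thm:main} hold for every pattern $\rho$ with $|\rho|\ge2$? We have neither a proof nor a counterexample. The smallest open case is $1324$, for which even the growth rate is unknown (see \cite{KM}).
\item We do not study fluctuations. Do the central limit theorems of \cite{BorgaCLT} extend to $\mathcal R$?
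\end{itemize}

\subsection{Outline of the paper}
Section \ref{sec:tools} contains notation and general lemmas. Section \ref{sec:glue} treats $\alpha\oplus1\oplus\gamma$, and Section \ref{sec:mono} proves Theorem \ref{thm:mono}. Section \ref{sec:1342} treats $1342$ and $3142$, with one computation postponed to Appendix \ref{app}. Section \ref{sec:bwx} treats $J_a\oplus\gamma$ and completes the proof of Theorem \ref{thm:main}.

\section{Exponential concentration, a toolbox}\label{sec:tools}

\subsection{Permutations and patterns}
We follow the notation of \cite{Borga}. The set of $\rho$-avoiding permutations of size $n$ is $\Av^n(\rho)$, and $\pat_Y(\sigma)$ is the pattern induced by $\sigma$ on a set $Y$ of positions. The number of intervals $Y$ with $\pat_Y(\sigma)=\pi$ is $\coc(\pi,\sigma)$, and $\dens(\pi,\sigma)=\coc(\pi,\sigma)/|\sigma|$. We identify $\sigma$ with its diagram $\{(i,\sigma_i)\}$ and use compass directions. The diagram of $\alpha\oplus\gamma$ consists of a copy of $\alpha$ and a copy of $\gamma$ to its northeast. Unless stated otherwise, $\bm\sigma^n$ is uniform in the set $\Av^n(\rho)$ under discussion.

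We use four enumerative facts.
\begin{enumerate}[(F1)]
\item For $|\rho|\ge2$, the Stanley--Wilf limit $L(\rho)=\lim_n|\Av^n(\rho)|^{1/n}$ exists and is finite, and $|\Av^n(\rho)|\le L(\rho)^n$ for all $n$ \cite{Arratia,MT}.
\item $\sqrt{L(\alpha\oplus1\oplus\gamma)}=\sqrt{L(\alpha\oplus1)}+\sqrt{L(1\oplus\gamma)}$ for all nonempty $\alpha,\gamma$ (\cite[Theorem 4.2]{BonaRec}; see also \cite{APV}).
\item $|\Av^n(J_a\oplus\gamma)|=|\Av^n(I_a\oplus\gamma)|$ for all $n,a,\gamma$ \cite{BWX}.
\item $L(1342)=8$ \cite{Bona1342}.
\end{enumerate}

The following splitting is standard; compare \cite{BWX,BonaRec,CJS}. Given $\sigma$ and $\gamma$, let $D$ be the set of points of the plane that have a copy of $\gamma$ in $\sigma$ strictly to their northeast. Call an entry of $\sigma$ \emph{red} if it lies in $D$ and \emph{blue} otherwise.

\begin{obs}\label{obs:split}
The set $D$ is closed under moving south or west, so no red entry is northeast of a blue one. The blue entries avoid $1\oplus\gamma$. Every point of $D$ has an entirely blue copy of $\gamma$ to its northeast: if a copy contains a red entry, pass to a copy northeast of that entry, and repeat until this is no longer possible.
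\end{obs}

\subsection{Concentrated patterns}
For real random variables, write $\bm X_n\toexp\Lambda$ if
\[\limsup_n\tfrac1n\log\P(|\bm X_n-\Lambda|>\eps)<0,\quad\text{for all}\quad\eps>0.\]
The next lemma allows us to work with deterministic sequences.

\begin{lem}\label{lem:det}
Let $\bm\omega_n$ be a random element of a countable set $\Omega_n$, and let $g,f_1,f_2,\dots$ be real functions on $\bigsqcup_n\Omega_n$ with $f_j(\bm\omega_n)\toexp\Lambda_j$ for all $j$. Suppose that $g(\omega_n)\to\Lambda$ for every deterministic sequence $\omega_n\in\Omega_n$, indexed by an infinite set of integers, such that $f_j(\omega_n)\to\Lambda_j$ for all $j$. Then $g(\bm\omega_n)\toexp\Lambda$.
\end{lem}
\begin{proof}
Fix $\eps>0$. There is $M$ such that $|g(\omega)-\Lambda|\le\eps$ whenever $n\ge M$, $\omega\in\Omega_n$ and $|f_j(\omega)-\Lambda_j|\le1/M$ for all $j\le M$. Otherwise the counterexamples would form a forbidden sequence. A union bound over $j\le M$ concludes the proof.
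\end{proof}

\begin{obs}\label{obs:measure}
Suppose that the elements of $\Av^n(\rho)$ are encoded injectively, and that a probability measure $\Q$ gives mass at least $L(\rho)^{-n}/n$ to each code. By (F1), for all $E\subseteq\Av^n(\rho)$,
\[\P(\bm\sigma^n\in E)\le e^{o(n)}\,\Q(\text{codes of elements of }E).\]
So events that are exponentially unlikely under $\Q$ are exponentially unlikely for the code of $\bm\sigma^n$.
\end{obs}

\begin{defn}
A pattern $\rho$ is \emph{concentrated} if for every $\pi$ there is a constant $P_\rho(\pi)$ such that $\dens(\pi,\bm\sigma^n)\toexp P_\rho(\pi)$. We set $P_\rho(\emptyset)=1$.
\end{defn}

This property is preserved by reverse and complementation. Suppose that $\rho$ is concentrated. Let $\chi(i)=1$ if a consecutive occurrence of $\pi$ in $\sigma$ starts at $i$, and $\chi(i)=0$ otherwise. Put
\[D_K(\pi,\sigma)=\frac1n\sum_{i=1}^n\Big|\frac1K\sum_{j=0}^{K-1}\chi(i+j)-P_\rho(\pi)\Big|,\qquad n=|\sigma|.\]
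For fixed $K$ this is, up to $O(1/n)$, a linear combination of proportions of consecutive patterns. Hence $D_K(\pi,\bm\sigma^n)\toexp\delta_K(\pi)$ for some constant $\delta_K(\pi)$. We call $\rho$ \emph{homogeneous} if it is concentrated and $\delta_K(\pi)\to0$ as $K\to\infty$, for all $\pi$.

\subsection{Schedules and tame patterns}
Consider a family of finite words over a countable alphabet. A sequence $W_n$ in this family, with lengths tending to infinity, \emph{converges} to a stationary random word $\bm W=(\bm W_s)_{s\in\Z}$ if the frequency of each finite word $w$ as a factor of $W_n$ tends to $\P(\bm W_1\cdots\bm W_{|w|}=w)$. If all the frequencies converge and the law of a uniform letter is tight, such a limit exists by Kolmogorov's extension theorem.

A function of a word and a distinguished letter is \emph{finitary} if, almost surely, there is $M$ such that the function is constant on the pairs from the family whose window of radius $M$ around the distinguished letter is $\bm W_{-M}\cdots\bm W_M$. The law of each window around a uniform letter of $W_n$ converges in total variation. Therefore finitary functions evaluated at a uniform letter converge jointly in distribution, and the limit depends only on the law of $\bm W$.

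The \emph{lines} of a permutation of size $n$ are its $n$ columns and $n$ rows. A \emph{schedule} lists them at times $1,\dots,2n$, with the columns in order from left to right and the rows in order from top to bottom. The two lines of an entry are \emph{partners}, and the distance between their times is the \emph{span} of the entry. The \emph{schedule word} $W(\sigma)$ records, for each time, whether the line is a row or a column, together with the signed distance to its partner.

\begin{defn}
A pattern $\rho$ is \emph{tame} if there are a choice of schedule for each $\sigma\in\Av(\rho)$ and a stationary random word $\bm W$ such that, for every finite word $w$,
\[\text{frequency of $w$ in }W(\bm\sigma^n)\toexp\P(\bm W_1\cdots\bm W_{|w|}=w).\]
\end{defn}

The limit $\bm W$ describes an infinite set of entries with a horizontal and a vertical order, so we can speak of copies of a pattern in $\bm W$. By stationarity it has almost surely infinitely many columns and rows in both directions.

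\begin{lem}\label{lem:tame}
Tameness is preserved by inverse and by reverse-complementation. Every tame pattern is homogeneous.
\end{lem}
\begin{proof}
For the two symmetries, read the schedule backwards; for the inverse, also exchange rows and columns. The pattern formed by $k$ successive columns is finitary, so a tame pattern is concentrated by Lemma \ref{lem:det}.

Suppose that $\delta_K(\pi)\ge8\eta>0$ for arbitrarily large $K$, and write $L=L(\rho)$. There is $c>0$ such that, for large $m$, at most $e^{-cm}L^m$ permutations $\tau\in\Av^m(\rho)$ satisfy $|\dens(\pi,\tau)-P_\rho(\pi)|\ge\eta/2$. Call these atypical. Choose $\theta>0$ such that $\sum_{i\le\theta n}\binom ni\le e^{c\eta n/2}$ for all $n$. The distance between the positions of two successive values is finitary. So there is $M$ such that, with probability tending to one, this distance exceeds $M$ for at most $\theta n/2$ pairs of successive values.

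Fix a large $K$ with $\delta_K(\pi)\ge8\eta$, and average over residues modulo $K$. With probability tending to one, $[n]$ can be cut into intervals of length $K$, plus two shorter ones at the ends, on which the mean of $\chi$ deviates from $P_\rho(\pi)$ by at least $7\eta$ on average. A proportion at least $6\eta$ of the intervals deviate by more than $\eta$, and at least half of these do so in the same direction. The union $Y$ of the latter has size at least $2\eta n$. If $|\pi|/K\le\eta/2$, then $\pat_Y(\sigma)$ is atypical. Moreover, the number of $j$ such that exactly one of $j,j+1$ lies in $\sigma(Y)$ is at most $\theta n/2+2M(n/K+1)\le\theta n$.

A permutation is determined by $Y$, $\sigma(Y)$ and its patterns on $Y$ and on the complement of $Y$. The number of permutations just described is thus at most
\[K2^{n/K}\cdot2e^{c\eta n/2}\cdot e^{-2c\eta n}L^n.\]
For large $K$ this is exponentially smaller than $|\Av^n(\rho)|$, a contradiction.
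\end{proof}

\section{The local limit for $(\alpha\oplus1\oplus\gamma)$-avoiding permutations}\label{sec:glue}

For a pattern $\pi$, let $\pi^{\le j}$ and $\pi^{>j}$ be the patterns formed by its $j$ smallest entries and by its other entries.

\begin{thm}\label{thm:glue}
Let $\alpha,\gamma$ be nonempty, with $\alpha\oplus1$ concentrated and $1\oplus\gamma$ homogeneous. Then $\rho=\alpha\oplus1\oplus\gamma$ is concentrated. With $p=\sqrt{L(\alpha\oplus1)/L(\rho)}$ and $q=1-p$, we have
\begin{equation}\label{eq:glue}
P_\rho(\pi)=\sum_{j=0}^{|\pi|}p^jq^{|\pi|-j}\,P_{\alpha\oplus1}(\pi^{\le j})\,P_{1\oplus\gamma}(\pi^{>j}).
\end{equation}
\end{thm}

We first encode the permutations. We then show that, in most short windows, the red entries lie below the blue ones. Finally we show that the two colors decorrelate. Throughout, $k=|\pi|$ is fixed.

\subsection{The encoding}
Color $\sigma\in\Av^n(\rho)$ as in Observation \ref{obs:split}. The red entries form a pattern $\tau\in\Av^m(\alpha\oplus1)$, and the blue ones a pattern $\tau'\in\Av^{n-m}(1\oplus\gamma)$. Let $a,a'\in\{0,1\}^n$ list the colors by position and by value respectively, with $0$ for red. The code $(a,a',\tau,\tau')$ determines $\sigma$.

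Under $\Q$, let all letters of $\bm a$ and $\bm a'$ be independent and equal to $0$ with probability $p$. Let $\bm m$ be the number of zeros of $\bm a'$. Given the two words, let $\bm\tau$ and $\bm\tau'$ be independent and uniform in $\Av^{\bm m}(\alpha\oplus1)$ and $\Av^{n-\bm m}(1\oplus\gamma)$. Note that $\bm a$ is independent of $(\bm a',\bm\tau,\bm\tau')$. By (F1) and (F2), each code has mass at least
\[\Big(\frac{p^2}{L(\alpha\oplus1)}\Big)^m\Big(\frac{q^2}{L(1\oplus\gamma)}\Big)^{n-m}=L(\rho)^{-n},\]
so Observation \ref{obs:measure} applies.

Let $x_i$ and $y_i$ be the numbers of zeros and of ones in $a_1\cdots a_{i-1}$. The following hold in the sense of $\toexp$ under $\Q$, and therefore for the code of $\bm\sigma^n$.
\begin{enumerate}[(a)]
\item We have $m/n\to p$, and the proportions of consecutive patterns in $\tau$ and $\tau'$ tend to $P_{\alpha\oplus1}$ and $P_{1\oplus\gamma}$.
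\item Let $\varphi:\Z^2\to[0,1]$ be determined by $(a',\tau,\tau')$, and let $w$ be a binary word with $j$ zeros. Then
\[\frac1n\sum_i\varphi(x_i,y_i)\Big(\one_{\{a_i\cdots a_{i+|w|-1}=w\}}-p^jq^{|w|-j}\Big)\to0.\]
\end{enumerate}
For (b), apply Azuma's inequality to each residue class of $i$ modulo $|w|$.

\subsection{The separation of the two colors}
\begin{lem}\label{lem:sep}
The proportion of windows of $k$ consecutive positions of $\bm\sigma^n$ in which some red entry is higher than some blue entry tends to $0$ in the sense of $\toexp$.
\end{lem}
\begin{proof}
The triple $(a',\tau,\tau')$ determines the values $r_1,\dots,r_m$ of the red entries and the values $b_1,\dots,b_{n-m}$ of the blue entries, both read from left to right. Call $i$ \emph{dangerous} if $r_{x_i+1}>b_{y_i+h}$ for some $h\in[k]$, both terms being defined. Given the triple, this depends only on $a_1,\dots,a_{i-1}$.

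If a red entry is higher than a blue entry of the same window, then it lies to the left of that entry by Observation \ref{obs:split}, and its position is dangerous. So it suffices to bound the number of dangerous positions.

In the code of a permutation, a dangerous $i$ cannot satisfy $a_i=\dots=a_{i+k-1}=1$, since this would put a red entry northeast of a blue one. If there are at least $\eps n$ dangerous positions, a greedy selection from the left finds at least $\eps n/k-1$ of them in $[n-k+1]$ at mutual distance at least $k$. Under $\Q$, each selected position starts a run of $k$ ones with conditional probability $q^k$. Hence these codes have total mass at most $(1-q^k)^{\eps n/k-1}$. We conclude by Observation \ref{obs:measure}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:glue}}
Fix $j\in[0,k]$, and let $w\in\{0,1\}^k$ have its zeros at the positions of the $j$ smallest entries of $\pi$. Let $f(x)$ be the indicator that $\pat_{[x+1,x+j]}(\tau)=\pi^{\le j}$, and let $g(y)$ be the indicator that $\pat_{[y+1,y+k-j]}(\tau')=\pi^{>j}$. These are $0$ when the interval is out of range, except that $f\equiv1$ if $j=0$ and $g\equiv1$ if $j=k$. Put
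\[\bar f=P_{\alpha\oplus1}(\pi^{\le j}),\qquad\bar g=P_{1\oplus\gamma}(\pi^{>j}),\qquad g_K(y)=\frac1K\sum_{v=0}^{K-1}g(y+v).\]
By Lemma \ref{lem:det}, we may consider a deterministic sequence of permutations that satisfies (a), the conclusion of Lemma \ref{lem:sep}, and the countably many instances of (b) used below. By separation, $\dens(\pi,\sigma)$ equals, up to $o(1)$, the sum over $j$ of
\[\frac1n\sum_if(x_i)g(y_i)\one_{\{a_i\cdots a_{i+k-1}=w\}}.\]
By (b), it remains to prove that $\frac1n\sum_if(x_i)g(y_i)\to\bar f\bar g$.

Consider any subsequence along which
\[S(u,v)=\lim\frac1n\sum_if(x_i+u)g(y_i+v)\]
exists for all $(u,v)\in\Z^2$. Replacing $i$ by $i+1$ and applying (b) with words of length one gives
\[S(u,v)=pS(u+1,v)+qS(u,v+1).\]
By the Choquet--Deny theorem \cite{CD}, bounded solutions of this equation on $\Z^2$ are constant. Averaging over $v$ gives $S(0,0)=\lim\frac1n\sum_if(x_i)g_K(y_i)$ for every $K$. Next, (b) and (a) give
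\[\frac1n\sum_if(x_i)=\frac1{pn}\sum_if(x_i)\one_{\{a_i=0\}}+o(1)=\frac1{pn}\sum_{x=0}^{m-1}f(x)+o(1)\to\bar f.\]
In the same way, $\frac1n\sum_i|g_K(y_i)-\bar g|$ tends to the constant $\delta_K(\pi^{>j})$ associated with $1\oplus\gamma$, which we take to be $0$ if $j=k$. Thus $|S(0,0)-\bar f\bar g|\le\delta_K(\pi^{>j})$. By homogeneity this tends to $0$ as $K\to\infty$. \qed

\begin{rem}
Equation \eqref{eq:glue} describes the limiting order on $\Z$. Color each integer red with probability $p$, independently. Order the red and the blue integers according to independent copies of the two local limits, and declare each red integer smaller than each blue one. For example, $1243=1\oplus1\oplus21$ has $p=1/3$. Since $P_{132}(21)=1/2$ by \cite{Borga}, we get $P_{1243}(21)=\frac49\cdot\frac12+\frac29+\frac19=\frac59$.
\end{rem}

\section{The local limit for monotone patterns}\label{sec:mono}

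In this section we prove Theorem \ref{thm:mono}.

\subsection{Patterns of fixed size}
The class $\Av(12)$ consists of the decreasing permutations, so $12$ is homogeneous. By Theorem \ref{thm:glue} with $\gamma=1$ and induction, $I_{d+1}$ is concentrated for all $d$. The step from $I_d$ to $I_{d+1}$ has $p=(d-1)/d$. After complementation, $P_{J_{d+1}}$ is therefore the law of the following pattern: give the $k$ positions independent uniform labels in $[d]$, order them by label, and break ties from left to right.

The labelings that produce $\pi$ are those that weakly increase along $\pi^{-1}_1,\dots,\pi^{-1}_k$ and strictly increase at each descent of $\pi^{-1}$. Counting them gives \eqref{eq:riffle}.

\subsection{Uniformity in the size of the pattern}
The right-hand side of \eqref{eq:riffle} tends to $1/k!$ as $d\to\infty$, and finitely many values of $d$ are covered by the previous subsection. We may assume $k\ge2$ and $n\ge4k$. Fix a residue modulo $k$, and consider the $M\ge n/(2k)$ disjoint windows of length $k$ in $[n]$ that start at this residue. Call a permutation \emph{deviant} if the proportion of these windows with pattern $\pi$ differs from $1/k!$ by more than $\eps$. It suffices to find, for each $\eps>0$, a number $d_0$ such that $\bm\sigma^{n,d}$ is deviant with exponentially small probability, uniformly in $d\ge d_0$.

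Say that two permutations of size $n$ are equivalent if they differ by rearranging entries inside the windows. By Hoeffding's inequality, each equivalence class contains at most $2e^{-2\eps^2M}k!^M$ deviant permutations.

Let $m=\lfloor d^2/9\rfloor$ with $d\ge3$. A uniform permutation of size $h\le m$ contains $J_{d+1}$ with probability at most
\[\binom h{d+1}\frac1{(d+1)!}\le(e^2/9)^{d+1}\le\frac12.\]
So if $n\le m$, then $\bm\sigma^{n,d}$ is deviant with probability at most $4e^{-2\eps^2M}$. Assume now that $n>m$ and that $d$ is large. Write $n$ as a sum of integers $h_i\in[m/3,m]$ and take direct sums of avoiders of these sizes. This gives
\begin{equation}\label{eq:lower}
|\Av^n(J_{d+1})|\ge\prod_i\frac{h_i!}2\ge\Big(\frac m{6e}\Big)^n\ge\Big(\frac{d^2}{200}\Big)^n.
\end{equation}

Label each entry of $\sigma\in\Av^n(J_{d+1})$ by the length of the longest decreasing subsequence ending there. The labels lie in $[d]$, and entries with equal labels increase. So $\sigma$ is determined by the two words that list the labels by position and by value. Choose $\delta>0$ with $\delta\log k!\le\eps^2$. For $d\ge k^2$, at most $d^{2n}2^M(k^2/d)^{\delta M}$ permutations have more than $\delta M$ windows with a repeated label. By \eqref{eq:lower}, their total probability is at most
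\[400^n(k^2/d)^{\delta n/(2k)}\le e^{-n},\quad\text{for}\quad d\ge d_0.\]

Take any other $\sigma\in\Av^n(J_{d+1})$. Rearranging entries inside the windows with distinct labels keeps each label class increasing, and so preserves avoidance. The equivalence class of $\sigma$ thus contains at least $k!^{(1-\delta)M}$ avoiders, of which a proportion at most $2e^{-\eps^2M}$ are deviant. Summing over these classes, $\bm\sigma^{n,d}$ is deviant with probability at most $e^{-n}+2e^{-\eps^2M}$. \qed

\section{The local limits for $1342$- and $3142$-avoiding permutations}\label{sec:1342}

\begin{thm}\label{thm:1342}
The pattern $3142$ is concentrated. The pattern $1342$ is tame, and its limit word almost surely contains $231$.
\end{thm}

We encode both classes by the same trees, compute the frequencies of the fringe subtrees, and show that fringe subtrees of bounded size carry almost all the local information. The two classes are equinumerous by Stankova \cite{Stankova}. Related recursive descriptions appear there and in \cite{Bona1342,Bloom}. We prove the version that we need.

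\subsection{A bijection with trees}
Let $\rho\in\{1342,3142\}$. A permutation $\sigma\in\Av^n(\rho)$ has $n+1$ \emph{gaps}: between successive values, and at the top and the bottom. A gap is \emph{active} if a new first entry can be placed at that height without creating $\rho$. The top gap is always active. Let $x(\sigma)+1$ be the number of active gaps, so that $x(\emptyset)=0$. Number the active gaps $0,\dots,x(\sigma)$, from the top for $\rho=1342$ and from the bottom for $\rho=3142$.

\begin{lem}\label{lem:dec}
A permutation $\sigma=\sigma_L\,n\,\sigma_R$ of size $n$ avoids $\rho$ if and only if $\sigma_R$ avoids $\rho$ and $\sigma_L=B_0B_1\cdots B_r$, where $r=x(\sigma_R)$ and each $B_i$ is a possibly empty $\rho$-avoiding word with values in the active gap $i$ of $\sigma_R$. In this case
\begin{equation}\label{eq:x}
x(\sigma)=\begin{cases}1+r&\text{if $\sigma_L$ is empty,}\\ 1+j+x(B_j)&\text{if $B_j$ is the first nonempty block.}\end{cases}
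\end{equation}
\end{lem}
\begin{proof}
In both patterns the third entry is the largest, and the fourth lies between the first two in value. If $\sigma$ avoids $\rho$, each entry of $\sigma_L$ lies in an active gap of $\sigma_R$. Two entries of $\sigma_L$ in different gaps and in the wrong order would form $\rho$ together with $n$ and an entry of $\sigma_R$. So the conditions are necessary.

Conversely, assume the conditions and let $e_1e_2e_3e_4$ be a copy of $\rho$. Only $e_3$ can equal $n$. If $e_4\in\sigma_L$, the copy lies in a single block, because $1342$ is not a skew sum and $3142$ is not a direct sum. This is excluded. If $e_4\in\sigma_R$, the order of the blocks prevents $e_1,e_2$ from both lying in $\sigma_L$. So $e_2,e_3,e_4\in\sigma_R$, which contradicts either the avoidance in $\sigma_R$ or the fact that the gap of $e_1$ is active.

We turn to \eqref{eq:x}. If $\sigma_L$ is empty, the entry $n$ only splits the top gap in two. Otherwise we treat the two patterns separately.

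For $1342$, a gap is active exactly when the entries above it avoid $231$. The entries above $B_j$ are $n$ and the top $j$ entries of $\sigma_R$. They avoid $231$ and lie northeast of $B_j$. Hence the $j+1$ gaps directly above them are active. Since $231$ is not a direct sum, a gap of $B_j$ is active in $\sigma$ exactly when it is active in $B_j$. Any lower gap lies below a copy of $231$ formed by an entry of $B_j$, the entry $n$, and an entry of $\sigma_R$.

For $3142$, a gap is inactive exactly when some copy of $132$ has its largest entry above the gap and its other two entries below. For a gap lower than all gaps of $B_j$, such a copy lies in $\sigma_R$. So $j$ of these gaps are active. For a gap of $B_j$, such a copy cannot start in $\sigma_R$, since gap $j$ of $\sigma_R$ is active. It therefore lies in $B_j$, and $x(B_j)+1$ of these gaps are active. Any higher gap, except the top one, is made inactive by an entry of $B_j$, the entry $n$, and an entry of $\sigma_R$.
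\end{proof}

Applying the lemma recursively, both classes are in bijection with the same family of trees. A tree is either empty, or it has a root and a list of subtrees $(T_*;T_0,\dots,T_{x(T_*)})$, with $x$ computed by \eqref{eq:x}. The vertices correspond to the entries. The fringe subtree at a vertex, formed by that vertex and its descendants, encodes the pattern of $\sigma$ on an interval of positions. Every nonempty tree $t$ satisfies $1\le x(t)\le|t|$. Let $N_t(\sigma)$ be the number of fringe subtrees equal to $t$.

\subsection{The frequencies of fringe subtrees}
\begin{prop}\label{prop:fringe}
For every nonempty tree $t$,
\[\frac{N_t(\bm\sigma^n)}n\toexp\nu(t):=\frac{27}{32}\cdot8^{-|t|}\Big(1+\frac{x(t)+5}3\Big(\frac43\Big)^{x(t)}\Big).\]
\end{prop}

We use the quadratic method of Tutte and Brown \cite[Section VII.8]{FS} and perturb the singularity, in the spirit of \cite{DNY}.

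\begin{proof}
Write $m=|t|$ and $x=x(t)$. Summing over all trees, let
\[G=G(z,u,\eps)=\sum_Tz^{|T|}u^{x(T)}(1+\eps)^{N_t(T)},\qquad A=G(z,1,\eps),\qquad F(u)=uG(z,u,\eps).\]
These series converge for $|u|\le3$, $|\eps|\le1$ and small $|z|$. Lemma \ref{lem:dec} and the identity $\sum_{j=0}^ru^jA^{r-j}=(A^{r+1}-u^{r+1})/(A-u)$ give
\[G=1+\eps z^mu^x+zu\Big(G+(G-1)\frac{F(A)-F(u)}{A-u}\Big).\]
At $u=1$ this reads $zF(A)=A-1-\eps z^m$. Eliminating $F(A)$ and putting $V=A(1-u)+\eps z^mu$, we obtain
\begin{equation}\label{eq:quad}
zu^2G^2+(V-zuA)G-V-\eps z^mu^x(A-u)=0.
\end{equation}
Hence $(2zu^2G+V-zuA)^2=\Delta(z,u,A,\eps)$, where $\Delta$ is the polynomial
\[\Delta=(V-zuA)^2+4zu^2\big(V+\eps z^mu^x(A-u)\big).\]
At $z=0$ the expression $2zu^2G+V-zuA$ equals $1-u$. So it vanishes at $u=U(z,\eps)$, where $U$ is analytic near $(0,0)$ and $U(z,0)=1+z+O(z^2)$. Consequently,
\begin{equation}\label{eq:double}
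\Delta=\partial_u\Delta=0\quad\text{at}\quad\big(z,U(z,\eps),A(z,\eps),\eps\big).
\end{equation}

\underline{The case $\eps=0$.} Put $w=(1+z)u-1$, so that $\Delta=A\big(Aw^2-4zu^2(u-1)\big)$. For $z>0$ and $u>1$, the only positive root in $A$ is $a_0(z,u)=4zu^2(u-1)/w^2$. At this root $\partial_A\Delta=a_0w^2\ne0$. Moreover,
\begin{equation}\label{eq:a0}
\partial_u\log a_0=\frac1{u-1}-\frac2{uw},\qquad\partial_z\partial_u\log a_0=\frac2{w^2}\ne0.
\end{equation}
In this region the solutions of $\Delta=\partial_u\Delta=0$ therefore form the curve
\[z=\zeta_0(u):=\frac{(u-1)(2-u)}{u^2},\qquad A=u^2(2-u).\]
The derivative $\zeta_0'(u)=(4-3u)/u^3$ is positive on $[1,4/3)$ and has a simple zero at $u=4/3$. At that point $z=1/8$, $A=32/27$ and $w=1/2$.

\underline{Small real $\eps$.} Fix $u_0>1$ so close to $1$ that $(\zeta_0(u_0),0)$ lies in the domain where \eqref{eq:double} holds. We apply the implicit function theorem twice along the compact arc $u_0\le u\le3/2$ of the curve. First, near the arc, $\Delta=0$ is equivalent to $A=a(z,u,\eps)$, where $a$ is analytic and $a(z,u,0)=a_0(z,u)$. Second, by \eqref{eq:a0}, the further condition $\partial_ua=0$ is equivalent to $z=\zeta(u,\eps)$, where $\zeta$ is analytic and $\zeta(u,0)=\zeta_0(u)$.

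For small $\eps$, the derivative $\partial_u\zeta(\cdot,\eps)$ is positive from $u_0$ up to a simple zero $u(\eps)$, which is analytic in $\eps$. Put $z(\eps)=\zeta(u(\eps),\eps)$. Inverting $\zeta(\cdot,\eps)$ and using \eqref{eq:double}, we continue $A(\cdot,\eps)$ analytically along $[0,z(\eps))$. Its coefficients are nonnegative, so its radius of convergence is at least $z(\eps)$ by Pringsheim's theorem. With (F4), this gives
\begin{equation}\label{eq:mgf}
\E\big[(1+\eps)^{N_t(\bm\sigma^n)}\big]\le(8z(\eps))^{-n}e^{o(n)}.
\end{equation}

Since $\partial_u\zeta(4/3,0)=0$, we have $z'(0)=-\partial_u\partial_\eps a/\partial_u\partial_za$, evaluated at $(1/8,4/3,0)$. By \eqref{eq:a0} the denominator is $256/27$. At $\eps=0$,
\[\partial_\eps a=-\frac{\partial_\eps\Delta}{\partial_A\Delta}=z^m\Big(\frac{2u}w-\frac u{u-1}+u^x\,\frac{u-a_0}{u-1}\Big).\]
At our point $\partial_ua_0=0$, so the numerator is $8^{-m}\big(-8+9+\frac{x+5}3(\frac43)^x\big)$. Hence $8z(\eps)=1-\nu(t)\eps+O(\eps^2)$. Markov's inequality and \eqref{eq:mgf}, with small positive and small negative $\eps$, now bound the two tails exponentially.
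\end{proof}

Let $e(t)=|t|-x(t)$ be the number of inactive gaps. For $t=(T_*;T_0,\dots,T_r)$, put $\kappa(t)=e(t)-e(T_*)-\sum_ie(T_i)$. By \eqref{eq:x}, we have $\kappa(t)=0$ if all the $T_i$ are empty, and otherwise
\begin{equation}\label{eq:kappa}
\kappa(t)=\sum_{i>j}\big(1+x(T_i)\big)\ge0,
\end{equation}
where $T_j$ is the first nonempty one. The following identity is proved in Appendix \ref{app}.

\begin{lem}\label{lem:mass}
We have $\sum_t\nu(t)\kappa(t)=1$, the sum being over all nonempty trees.
\end{lem}

\subsection{The proof of Theorem \ref{thm:1342}}
By Lemma \ref{lem:det}, we may consider a deterministic sequence with $N_t/n\to\nu(t)$ for all $t$. We must show that the relevant frequencies have limits that do not depend on the sequence.

Fix $K$, and call \emph{pieces} the maximal nonempty fringe subtrees of size at most $K$. They are disjoint. For every function $\varphi$ on trees with $\varphi(\emptyset)=0$, telescoping gives
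\begin{equation}\label{eq:tele}
\sum_{\text{pieces }t}\varphi(t)=\sum_{1\le|t|\le K}N_t\cdot\Big(\varphi(t)-\varphi(T_*)-\sum_i\varphi(T_i)\Big).
\end{equation}
After division by $n$, this converges to a limit determined by $\nu$. Let $E_K=n-\sum_{\text{pieces}}e(t)$. Lemma \ref{lem:mass} and \eqref{eq:tele} give
\begin{equation}\label{eq:EK}
\lim_{K\to\infty}\lim_{n\to\infty}E_K/n=0.
\end{equation}
Since $x(t)\ge1$, the number of pieces plus the number of entries outside the pieces is at most $E_K$. So all but $|\pi|E_K$ consecutive occurrences of $\pi$ lie inside a piece. By \eqref{eq:tele} and \eqref{eq:EK}, both patterns are concentrated.

Now let $\rho=1342$. We use the following schedule. The row of value $y$ is placed just before the leftmost column whose entry is at most $y$. Rows placed before the same column are listed from top to bottom.

Let $t$ be a piece with $e(t)>0$, and let $t^\circ$ be the set of its $e(t)$ lowest entries. An entry to the left of $t$ lies in an active gap of $t$, and so is higher than all of $t^\circ$. An entry to the right of $t$ is higher or lower than all of $t$, because each block in Lemma \ref{lem:dec} is an interval of values in the permutation being decomposed. Thus $t^\circ$ occupies an interval of values of $\sigma$. Each of its rows is placed before a column of $t^\circ$ that is determined by $t$, and all lower rows come after the last column of $t$.

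It follows that the rows of $t^\circ$, together with the columns of $t$ from the leftmost entry of $t^\circ$ onwards, fill an interval of times in an order determined by $t$. Call the times of the lines of $t^\circ$ \emph{known}. The letters at these times are determined by $t$, and the corresponding spans are at most $2K$.

Exactly $2E_K$ times are not known. Hence all but $3kE_K$ factors of length $k$ of $W(\sigma)$ consist of known times of a single piece. By \eqref{eq:tele} and \eqref{eq:EK}, the factor frequencies converge to limits determined by $\nu$, and the spans are tight. So $1342$ is tame.

Finally, a piece with $e(t)>0$ contains $231$. So at each known time, the $K$ columns before it and the $K$ columns from it onwards together contain $231$. This property is finitary, and by \eqref{eq:EK} its probability in the limit word tends to $1$ as $K\to\infty$. \qed

\section{The local limit for $(J_a\oplus\gamma)$-avoiding permutations}\label{sec:bwx}

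A permutation is \emph{indecomposable} if it is not the direct sum of two nonempty permutations. Equivalently, its inversion graph is connected.

\begin{thm}\label{thm:bwx}
Let $\gamma$ be indecomposable. Suppose that $1\oplus\gamma$ is tame and that its limit word $\bm W$ almost surely contains $\gamma$. Then $J_a\oplus\gamma$ is tame for every $a\ge1$.
\end{thm}

We fix $a\ge2$ and put $d=a-1$ and $\rho=J_a\oplus\gamma$. We first encode the permutations and find the limit of the codes. We then show that the decoding is local, and finally that the spans are tight.

\subsection{Growth diagrams}
Color $\sigma\in\Av^n(\rho)$ as in Observation \ref{obs:split}, and give each line the color of its entry. Let $\tau\in\Av^m(1\oplus\gamma)$ be the blue pattern. In the grid formed by the red columns and the red rows, the cells that lie in $D$ form a Ferrers board $\mathcal F$, justified to the southwest. This is the board used in \cite{BWX}. It contains all the red entries and is determined by the locations of the blue ones. The red entries weakly southwest of any cell of $\mathcal F$ avoid $J_a$.

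A \emph{vertex} of $\mathcal F$ is a corner of one of its cells. It is a \emph{border vertex} if it is not the southwest corner of a cell of $\mathcal F$. The border vertices form a lattice path from the top-left to the bottom-right corner, with one edge for each red line.

We recall Fomin's growth diagrams; see \cite[Section 7.13]{Stanley} and \cite{Krat}. For a vertex $v$, let $\lambda(v)$ be the Robinson--Schensted shape of the red entries southwest of $v$. By Schensted's theorem it has at most $d$ parts. Along an edge, traversed northwards or eastwards, the shape is unchanged or gains a box in some part $i$. We label the edge $0$ or $i$ accordingly. The local rules for a cell are the following.
\begin{itemize}
\item If the top and right edges have the same label $i\ge1$, then the bottom and left edges have label $i-1$. The cell contains an entry if and only if $i=1$.
\item Otherwise, opposite edges have equal labels and the cell is empty.
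\end{itemize}
The \emph{label} of a red line is the label of its border edge, and it belongs to $[d]$. By the local rules, the content of a cell is determined by the set of cells of $\mathcal F$ weakly northeast of it and by the labels of their lines. For a border vertex $w$,
\begin{equation}\label{eq:border}
\lambda_i(w)=\#\{\text{columns of label $i$ to the left of }w\}-\#\{\text{rows of label $i$ above }w\}.
\end{equation}

\begin{lem}\label{lem:min}
Let $g_i=\lambda_i-\lambda_{i+1}$ for $i\in[d]$. For every vertex $v$ of $\mathcal F$ and every $i$, there is a border vertex $w$ weakly northeast of $v$ with $g_i(w)\le g_i(v)$.
\end{lem}
\begin{proof}
If $v$ is not on the border, it is the southwest corner of a cell of $\mathcal F$. If the left or the bottom edge of that cell has a label other than $i$, then $g_i$ does not increase along that edge. If both have label $i$, then the shape at the northeast corner is $\lambda(v)$ with one more box in each of the parts $i$ and $i+1$, and $g_i$ is unchanged. We iterate until the border is reached.
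\end{proof}

\subsection{The limit of the codes}
The last column and the top row of $\sigma$ are blue. The \emph{mark} of a blue column is the word of labels of the run of red columns immediately to its left. The mark of a blue row is the word of labels of the run of red rows immediately below it. Marks may be empty. By the previous subsection, $\tau$ and its $2m$ marks determine $\sigma$.

By (F2) and (F3), $\sqrt{L(\rho)}=\sqrt{L(1\oplus\gamma)}+d$. Put $\xi=L(\rho)^{-1/2}$ and $p=1-d\xi$. Under $\Q$, let $\bm m$ be uniform in $[n]$ and $\bm\tau$ uniform in $\Av^{\bm m}(1\oplus\gamma)$. Let the marks be independent, each equal to a word $w$ over $[d]$ with probability $p\xi^{|w|}$. Each code has mass at least
\[\frac1n\,L(1\oplus\gamma)^{-m}p^{2m}\xi^{2(n-m)}=\frac1n\,L(\rho)^{-n}.\]

In a code, the numbers $1+|w|$ over the $m$ column marks sum to $n$. Under $\Q$ these numbers are geometric with parameter $p$. So the total mass of the codes with a given $m$ is at most $\P(\mathrm{Bin}(n,p)=m)$, and Observation \ref{obs:measure} shows that $m/n\toexp p$ for $\bm\sigma^n$.

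Now attach the marks to the letters of $W(\tau)$. Under $\Q$, given any value $m\ge pn/2$, the factor frequencies of this marked word are exponentially concentrated around those of $\bm W$ with independent marks. This follows from the tameness of $1\oplus\gamma$ and the bounded differences inequality. By Observation \ref{obs:measure}, the same holds for the code of $\bm\sigma^n$. By Lemma \ref{lem:det}, from now on we consider a deterministic sequence of permutations for which $m/n\to p$ and the marked words converge to this limit.

We schedule $\sigma$ by starting from the schedule of $\tau$, inserting each run of red columns just before its blue column, and inserting each run of red rows just after its blue row. Let $X(\sigma)$ be the word that records, for each time, whether the line is a row or a column, together with its label if it is red, or the signed distance to its partner if it is blue.

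The words $X(\sigma)$ converge to a stationary word $\bm X$. It is obtained from the marked $\bm W$ by biasing the mark at the origin by $1+|w|$, expanding all the marks, and placing the new origin uniformly among the $1+|w|$ times that come from the old one. No mass is lost, because the mean of $1+|w|$ is $1/p=\lim n/m$.

Fix $\eta\in(0,1/20)$. For large $N$, put $\ell=\lceil\eta N\rceil$. Call an interval of $N$ times \emph{regular} if:
\begin{enumerate}[(i)]
\item any $\ell$ consecutive times in it contain a red column, a red row, and all the lines of a blue copy of $\gamma$;
\item for each $i\in[d]$ and each subinterval, of length $h$ say, the number of columns of label $i$ and the number of rows of label $i$ are both within $\ell$ of $\xi h/2$.
\end{enumerate}

\begin{lem}\label{lem:reg}
The probability that $[1,N]$ is regular in $\bm X$ tends to $1$ as $N\to\infty$.
\end{lem}
\begin{proof}
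In $\bm W$, the expected number of lines in $[1,N]$ whose partner lies outside $[1,N]$ is $o(N)$. So the density of columns, which exists almost surely by the ergodic theorem, equals $1/2$. A mark contains on average $\xi/p$ letters $i$. By the law of large numbers, the columns of label $i$ and the rows of label $i$ each have almost sure density $\xi/2$ in $\bm X$. This gives (ii) and the red part of (i).

Consider the set of $s$ such that $[s-M,s+M]$ contains all the lines of a blue copy of $\gamma$. Almost surely it is nonempty for some $M$. By the ergodic theorem, a stationary set almost surely has positive density when it is nonempty. Its gaps in $[1,N]$ are then $o(N)$, which gives the rest of (i).
\end{proof}

\subsection{The decoding is local}
We write $(c,r)$ for the cell whose column and row have times $c$ and $r$. An entry with times $(c',r')$ is strictly northeast of this cell when $c'>c$ and $r'<r$.

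\begin{lem}\label{lem:local}
Fix two times relative to the distinguished time. Whether their lines are partners is a finitary function of $X(\sigma)$.
\end{lem}
\begin{proof}
We only need to consider a red column $c$ and a red row $r$. Let $Y_0$ be an interval of times that contains $c$, $r$ and both lines of some blue entry $(c_0,r_0)$. Let $Y_{j+1}$ be the smallest interval that contains $Y_j$ and the partners of its blue lines. In $\bm X$ all these intervals are finite.

We claim that every blue copy of $\gamma$ northeast of $(c,r)$ has all its lines in $Y_{|\gamma|}$. Since $(c_0,r_0)$ is blue, some entry $(c_1,r_1)$ of the copy is not strictly northeast of it. Then $c<c_1\le c_0$ or $r_0\le r_1<r$, so both lines of this entry are in $Y_1$. Next, suppose that an entry $(c',r')$ of the copy has both lines in $Y_j$, and that another entry $(c'',r'')$ of the copy forms an inversion with it. Then $c<c''<c'$ or $r'<r''<r$, so both lines of $(c'',r'')$ are in $Y_{j+1}$. The claim follows because the inversion graph of $\gamma$ is connected.

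A cell of $\mathcal F$ weakly northeast of $(c,r)$ lies southwest of such a copy, so its lines are also in $Y_{|\gamma|}$. The letters in $Y_{|\gamma|}$ thus determine the set of these cells and the labels of their lines. If the set is empty, then $(c,r)$ contains no entry. Otherwise the local rules determine its content.
\end{proof}

\subsection{Tightness of the spans}
\begin{lem}\label{lem:tight}
In a regular interval of $X(\sigma)$, at most $C_d\,\ell$ red columns have their partner outside the interval, where $C_d$ depends only on $d$.
\end{lem}
\begin{proof}
Translate time so that the interval is $[1,N]$. Suppose that $\ell$ consecutive times of $[1,N]$ lie strictly between a red column $c$ and a red row $r$. Then
\begin{equation}\label{eq:cell}
(c,r)\in\mathcal F\quad\text{if and only if}\quad c<r.
\end{equation}
Indeed, the blue copy of $\gamma$ given by (i) is northeast of the cell if $c<r$, and southwest of it if $c>r$.

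For half-integers $s$ and $t$, let $v(s,t)$ be the point of the red grid that has the red columns of time less than $s$ to its left and the red rows of time less than $t$ above it. Suppose that $\frac12\le s\le N-3\ell+\frac12$, and split the $3\ell$ times after $s$ into thirds. By (i) and \eqref{eq:cell}, the cell immediately northeast of $v(s,s+3\ell)$ is in $\mathcal F$, and the cell immediately southwest of $v(s+3\ell,s)$ is not. Hence no border vertex is weakly southwest of $v(s,s+3\ell)$ or weakly northeast of $v(s+3\ell,s)$.

Put $s_0=3\ell+\frac12$, $t_0=N-3\ell+\frac12$ and $v_0=v(s_0,t_0)$. Since $t_0\ge s_0+3\ell$, the point $v_0$ is a vertex of $\mathcal F$. Every border vertex weakly northeast of $v_0$ can be written as $v(s,t)$ with $s\ge s_0$ and $t\le t_0$. By the previous paragraph, $|s-t|<3\ell$, and so $s,t\in[\frac12,N+\frac12]$. By \eqref{eq:border} and (ii), each $\lambda_i$, and hence each $g_i$, varies by $O(\ell)$ over these border vertices. Since $|\lambda|=\sum_ii\,g_i$, Lemma \ref{lem:min} gives
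\[|\lambda(w)|-|\lambda(v_0)|=O(\ell)\]
for each such border vertex $w$. The constants depend only on $d$.

Take $w=v(s,t_0)$ to be the rightmost vertex of $\mathcal F$ at the height of $v_0$, so that $s>t_0-3\ell$. The left-hand side then counts the red entries $(c,r)$ with $s_0<c<s$ and $r>t_0$. By \eqref{eq:cell}, no red entry has $s_0<c<s$ and $r<1$. At most $9\ell$ times of $[1,N]$ lie outside $(s_0,s)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bwx}]
Average Lemma \ref{lem:tight} over all intervals of $N$ times. The proportion of times occupied by red columns of span at least $N$ has upper limit at most
\[C_d\,\ell/N+\P\big([1,N]\text{ is not regular in }\bm X\big).\]
Let $N\to\infty$ and then $\eta\to0$. By Lemma \ref{lem:reg}, the spans of the red entries are tight. Those of the blue entries are tight because $X(\sigma)$ converges. By Lemma \ref{lem:local}, the factor frequencies of $W(\sigma)$ converge to limits that depend only on the law of $\bm X$. So $W(\sigma)$ converges to a stationary word whose law does not depend on the chosen sequence.
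\end{proof}

\subsection{The proof of the main result}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The pattern $12$ is tame, with the schedule that alternates columns and rows. By Theorem \ref{thm:bwx} with $\gamma=1$, each $J_c\oplus1$ is tame. By Lemma \ref{lem:tame}, so is $1\oplus J_c$. Its limit word contains $J_c$, because entries whose lines lie in disjoint intervals of time form a decreasing sequence. Theorem \ref{thm:1342} gives the same two properties for $1\oplus231$, and taking inverses gives them for $1\oplus312$.

All elements of $\mathcal E$ are indecomposable. So Theorem \ref{thm:bwx} shows that $J_a\oplus\gamma$ is tame for all $a\ge1$ and $\gamma\in\mathcal E$. The set $\mathcal E$ is closed under reverse-complementation, so $\alpha\oplus J_c$ is tame for all $\alpha\in\mathcal E$ and $c\ge1$. By Lemma \ref{lem:tame}, all these patterns are homogeneous. This settles the case $b=0$.

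For $b\ge1$, start from $\alpha\oplus1$ and apply Theorem \ref{thm:glue} $b-1$ times with the homogeneous pattern $12$. This shows that $\alpha\oplus I_b$ is concentrated. One more application, with $1\oplus\gamma$, shows that $\alpha\oplus I_b\oplus\gamma$ is concentrated. Finally, $2413$ is the reverse of $3142$, which is concentrated by Theorem \ref{thm:1342}. The quenched convergence follows from the characterization in \cite{Borga} recalled in the introduction.
\end{proof}

\appendix
\section{A generating function proof of Lemma \ref{lem:mass}}\label{app}

We use the notation of the proof of Proposition \ref{prop:fringe}, with $\eps=0$ and $z=1/8$. By monotone convergence along the curve found there, $A=32/27$. Put $y=\sqrt{1-3u/4}$. The solution of \eqref{eq:quad} that is analytic at $u=0$ is
\[G(u)=\frac{4(1+2y)}{3(1+y)^2},\qquad\text{so that}\qquad G(u)-1=\frac{(1-y)(1+3y)}{3(1+y)^2}.\]
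The series has nonnegative coefficients, and this formula holds for $0\le u\le4/3$. With $y'=\sqrt{1-3u'/4}$, we have
\[\Phi(u,u'):=\frac{F(u')-F(u)}{u'-u}=\frac83\cdot\frac{y+y'+yy'}{(1+y)(1+y')(y+y')}.\]
The value $u=1$ corresponds to $y=1/2$, and $u'=A$ corresponds to $y'=1/3$. Therefore
\[F'(1)=\frac{40}{27},\qquad\partial_{u'}\Phi(u,A)=\frac{27}{16}\cdot\frac{1+7y}{(1+y)(1+3y)^2}.\]

Let $H(u)=\sum_t8^{-|t|}u^{x(t)}\kappa(t)$. By \eqref{eq:kappa}, we compute $H$ by distinguishing one subtree $T_i$ with $i>j$ and giving it the weight $1+x(T_i)$. The total weight of that subtree is then $F'(1)$ instead of $A$. Hence
\[H(u)=\frac u8\big(G(u)-1\big)F'(1)\,\partial_{u'}\Phi(u,A)=\frac5{36}\cdot\frac{(1-y)^2(1+7y)}{(1+y)^2(1+3y)}.\]
This gives $H(1)=1/36$. Near $y=0$ we have $H=\frac5{36}\big(1-20y^2+O(y^3)\big)$. So $H(4/3)=5/36$ and $\frac43H'(4/3)=25/9$, the derivative being taken from the left. By the definition of $\nu$ and monotone convergence,
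\[\sum_t\nu(t)\kappa(t)=\frac{27}{32}\Big(H(1)+\frac53H(4/3)+\frac13\cdot\frac43H'(4/3)\Big)=\frac{27}{32}\cdot\frac{3+25+100}{108}=1.\qquad\qed\]

\begin{exmp}
In a $3142$-avoiding permutation, the descents correspond to the vertices whose subtree $T_*$ is nonempty. The nonempty trees with $T_*$ empty have generating function $F(u)/8$. Substituting it for $H$ in the last display gives $9/16$. By \eqref{eq:EK}, this is the limiting proportion of ascents. After reversal, $P_{2413}(21)=9/16$.
\end{exmp}

\end{document}
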